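\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bT}{\boldsymbol{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{\bf Sweet Trims in Base Three\\
\normalsize\bf A closed formula for the c\`adl\`ag erasure of the Brownian tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caraceni, Curien, Fleurat and Twigt showed that the best-of-three erasure of uniform binary trees converges to a c\`adl\`ag erasure of the Brownian tree. We give a simpler proof. The algorithm removes vertices in decreasing order of one explicit function, a sum of powers of $1/3$ along the ancestral line. On the Brownian tree, the sublevel sets of this function form the limit process, its quantiles give the space filling curve, and the convergence comes from the law of large numbers.
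\end{abstract}

\section{Introduction}

Uniform random binary trees of all sizes can be coupled so that each one is obtained from the next by removing a pair of leaves. This is a theorem of \L uczak \& Winkler \cite{LW}. The coupling was made explicit in \cite{CS}, and its transition probabilities were interpreted as a best-of-three match in \cite[Remark 2.5]{CCS}. Recently Caraceni, Curien, Fleurat \& Twigt \cite{CCFT} turned this match into a deterministic algorithm on labeled trees and found its scaling limit: a family of Brownian Continuum Random Trees (CRT) growing at a single moving point. We show that their algorithm can be solved in closed form, and that the scaling limit can be read off the solution.

A \textbf{\textit{binary tree}} is a finite plane tree, rooted at a leaf, in which all vertices other than the leaves have degree three. These vertices are the \textit{nodes}, and their number $n$ is the \textbf{\textit{size}}, so there are $2n+2$ vertices in all. The tree is \textbf{\textit{labeled}} if the root carries the label $0$ and the other leaves carry the labels $1,\dots,n+1$. We write $y\prec x$, and say that $x$ is \textit{above} $y$, when $y$ is a strict ancestor of $x$. The \textit{subtree of} $y$ consists of $y$ and the vertices above it.

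The \textbf{\textit{best-of-three erasure}} of a labeled tree of size $n\geq1$ uses a walk started at the neighbor of the root. From a node with at least three leaves above it, the walk steps to the child whose subtree holds at least two of the three smallest labels of these leaves. It stops at a node $v_*$ whose two children are leaves. These two leaves are deleted, $v_*$ takes the smaller of their labels, and the labels are renumbered in an order-preserving way.

To solve the algorithm, view the tree as the draw of a knockout tournament in which the smaller label always wins. The \textbf{\textit{index}} $\iota(v)$ of a node $v$ is the label eliminated at $v$:
\[
\iota(v)=\max\big(m(w),m(w')\big),
\]
where $w,w'$ are the children of $v$ and $m(w)$ is the least label in the subtree of $w$. Every player except the winner loses exactly once. Hence \textit{the indices in a subtree are exactly the labels of that subtree other than the least one}, each occurring once. The \textbf{\textit{score}} of a vertex $x$ is
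\begin{equation}\label{eq:score}
h(x)=\sum_{\text{nodes }v\prec x}3^{-\iota(v)}.
\end{equation}
Since $\sum_{j>i}3^{-j}=3^{-i}/2$, scores compare lexicographically. If $i$ is the least index that contributes to only one of $h(x)$ and $h(y)$, say to $h(x)$, then
\begin{equation}\label{eq:lex}
h(x)\geq h(y)+3^{-i}/2 .
\end{equation}
So the comparison of scores, like the walk, depends only on the relative order of the labels, and we are free to postpone the renumbering.

\begin{proposition}[The highest scores leave first]\label{prop:score}
In a labeled tree of size $n\geq1$, the score is maximal exactly at the two children of $v_*$. The $2k+2$ vertices that survive $n-k$ erasures all have smaller scores, in the initial tree, than the erased vertices.
\end{proposition}

\begin{proof}
The root and its neighbor have score $0$, so all maximizers of $h$ lie above the starting point of the walk. Suppose that they all lie above $v$, that the walk steps from $v$ to its child $w$, and let $w'$ be the other child. When the labels above $v$ are read in increasing order, the subtree of $w$ is the first to collect two of them. Call $i$ its second label. Then $i$ is the index of a node $u$ in the subtree of $w$, whereas all indices in the subtree of $w'$ exceed $i$. The children of $u$ score at least $h(w)+3^{-i}$, while $w$ and the vertices in the subtree of $w'$ score at most $h(w)+3^{-i}/2$, because $h(w')=h(w)$. So all maximizers lie above $w$. By induction they lie above $v_*$, whose two children have the same score.

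The erasure gives $v_*$ the label $m(v_*)$. Before renumbering, it therefore changes neither $m$ nor $h$ at any surviving vertex, and the second claim follows by iteration.
\end{proof}

For example, in the tree $(((1,2),5),(3,4))$ the three pairs of siblings with the highest scores are, in order, $\{1,2\}$, then $\{3,4\}$, then $5$ and the parent of $\{1,2\}$. Their scores in base three are $0.01101$, $0.00110$ and $0.00101$.

The score also recovers the counting argument of \cite[Proposition 1.1]{CCFT}.

\begin{proposition}\label{prop:uniform}
For $n\geq1$, the erasure of a uniform labeled tree of size $n$ is a uniform labeled tree of size $n-1$.
\end{proposition}

\begin{proof}
Fix $\bt$ of size $n-1$. We count its preimages according to the label $j\in\{2,\dots,n+1\}$ that disappears. Renumber $\bt$ so as to skip $j$. Such a preimage is obtained by choosing a leaf $x$ with a label $i\in\{1,\dots,j-1\}$ and giving it two children labeled $i$ and $j$, in one of two orders. The old scores are unchanged and the new leaves score $h(x)+3^{-j}$. By Proposition~\ref{prop:score} and \eqref{eq:lex}, the erasure removes the new leaves if and only if $x$ maximizes over $\bt$ the function $h_{<j}$ obtained by keeping only the indices smaller than $j$ in \eqref{eq:score}.

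The nodes of index smaller than $j$ are the nodes of the labeled tree spanned by the leaves $0,\dots,j-1$. On that tree $h_{<j}$ is the score, and it takes no new value on the rest of $\bt$. By Proposition~\ref{prop:score} there are two choices of $x$ if $j\geq3$, and there is one if $j=2$. Thus $\bt$ has $2(1+2(n-1))=4n-2$ preimages, a number that does not depend on $\bt$.
\end{proof}

Kolmogorov's extension theorem now provides a chain $(\bT_k:k\geq0)$ of uniform labeled trees of size $k$, each being the erasure of the next. Write $T_k$ for the vertex set of $\bT_k$ with its graph distance. The Brownian CRT $\cT$ is normalized as the limit in law of $n^{-1/2}\cdot T_n$ for the Gromov--Hausdorff distance $d_{\mathrm{GH}}$, see \cite{Ald,LG}. Processes of compact metric spaces are compared using $D(X,Y)=\sup_t d_{\mathrm{GH}}(X_t,Y_t)$.

\begin{theorem}[{\cite[Theorem 1]{CCFT}}]\label{thm:main}
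Almost surely, the Brownian CRT $(\cT,d)$ carries a c\`adl\`ag space filling function $\xi:[0,1]\to\cT$ whose closed ranges $\cT_t=\overline{\xi[0,t]}$, $t\in[0,1]$, are all subtrees of $\cT$. For each $t$, the tree $\cT_t$ is distributed as $\sqrt t\cdot\cT$, and for the metric $D$,
\[
\Big(\frac1{\sqrt n}\,T_{\lfloor nt\rfloor}:t\in[0,1]\Big)\xrightarrow[n\to\infty]{(d)}\big(\cT_t:t\in[0,1]\big).
\]
\end{theorem}

As in \cite{CCFT}, the function $\xi$ is built from $\cT$ and a sequence of random leaves, and ranges are taken closed, so that space filling means $\cT_1=\cT$. We prove more: every point of $\cT$ is of the form $\xi(t-)$, with the convention $\xi(0-)=\xi(0)$. Thus the curve run in the direction of the erasure, $t\mapsto\xi((1-t)-)$, is c\`adl\`ag and onto.

\medskip
\noindent\textbf{Motivation}: The proof in \cite{CCFT} rests on a compatibility and nesting lemma, which compares the erasure of a tree with that of the subtree spanned by its first leaves. That lemma is used to check that erasure times are well defined in the CRT, and then to bound a c\`adl\`ag modulus. It is used again to pass to the limit in branch points, erased subtrees and their masses, along a Skorokhod representation of a Gromov--Hausdorff--Prokhorov convergence. Formula \eqref{eq:score}, which to our knowledge is new, makes these steps unnecessary. The curve is a continuous function of a monotone one, and the discrete and continuous trees are sublevel sets of the same function on the same space.

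From \cite{CCFT} we keep the ideas of labeling the CRT by independent leaves and of using mass as the clock. Parametrizing a real tree by a linear order and a measure goes back to Aldous \cite{Ald} and Duquesne \cite{Duq}, who treat depth-first orders; ours is not one, as the example above shows. Besides basic properties of the CRT, our only input is the estimate of Curien \& Haas \cite{CH} for R\'emy's trees that underlies the convergence theorem quoted in \cite{CCFT}. It does not involve the erasure.

\section{Proof of Theorem \ref{thm:main}}

We realize all the discrete trees inside the CRT. Recall \cite{Ald,DLG,LG} that $\cT$ is a.s.\ a compact real tree, that its branch points have degree three and are dense in every arc, and that its mass measure $\mu$ is an atomless probability measure with full support, carried by the leaves. Given $\cT$, let $X_0,X_1,\dots$ be independent with law $\mu$, and root $\cT$ at $X_0$. Almost surely these points are distinct leaves and, by the law of large numbers, their empirical measures converge weakly to $\mu$.

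For $i\geq2$, let $b_i$ be the point where $X_i$ attaches to the subtree spanned by $X_0,\dots,X_{i-1}$. Since the $X_i$ are dense, $(b_i)_{i\geq2}$ enumerates the branch points of $\cT$. The subtree spanned by $X_0,\dots,X_{n+1}$ defines a labeled binary tree with vertex set
\[
V_n=\{X_0,\dots,X_{n+1}\}\cup\{b_2,\dots,b_{n+1}\},
\]
in which $X_i$ has label $i$ and $b_i$ has index $i$. We make it a plane tree by tossing a fair coin at each node, and write $d_n$ for its graph distance. \textit{This tree is uniform among labeled trees of size $n$, and}
\begin{equation}\label{eq:CH}
\eta_n:=\max_{x,y\in V_n}\big|n^{-1/2}d_n(x,y)-d(x,y)\big|\xrightarrow[n\to\infty]{\text{a.s.}}0 .
\end{equation}
These two facts are the case $\alpha=2$ of \cite[Theorem 5(i)]{CH} and of display (5) in the proof of that theorem (numbering of the arXiv version; our $\cT$ is twice the standard $2$-stable tree used there). From now on we fix a realization for which all these almost sure properties hold.

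Let $\delta_\ell$ be the supremum of the lengths of the arcs whose interior avoids $b_2,\dots,b_\ell$. Then $\delta_\ell\to0$. Otherwise, by compactness, the endpoints of such arcs would converge along a subsequence to two distinct points. Some $b_i$ separates these two points, so it would eventually lie inside the arcs, a contradiction.

\paragraph{Construction of the limit process}
Define the \textbf{\textit{score}} of $x\in\cT$ by the same formula as before:
\[
h(x)=\sum_{i\geq2}3^{-i}\,\mathbf 1_{\{b_i\prec x\}}.
\]
The comparison rule \eqref{eq:lex} remains valid.

\begin{lemma}\label{lem:h}
The score has the following properties.
\begin{enumerate}
\item[(a)] It is lower semicontinuous, and continuous outside the branch points.
\item[(b)] Along each ancestral line, it is strictly increasing and left-continuous.
\item[(c)] It is injective, and its inverse extends to a continuous map $g:\overline{h(\cT)}\to\cT$.
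\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{x:b_i\prec x\}$ is open with boundary $\{b_i\}$, and the series converges uniformly. This gives (a). Each term is nondecreasing and left-continuous along ancestral lines, and every arc contains some $b_i$ in its interior. This gives (b). If $|h(x)-h(y)|<3^{-\ell}/2$, then by \eqref{eq:lex} the points $x$ and $y$ have the same strict ancestors among $b_2,\dots,b_\ell$. None of these branch points then lies inside the two arcs joining $x$ and $y$ to their last common ancestor, so $d(x,y)\leq2\delta_\ell$. Hence $h$ is injective with a uniformly continuous inverse, and (c) follows.
\end{proof}

Since $h$ is injective and $\mu$ has no atoms, the distribution function $F(a)=\mu(h\leq a)$ is continuous. We define the \textbf{\textit{birth time}} of $x$ and the tree at time $t\in[0,1]$ by
\[
\tau(x)=F(h(x)),\qquad \cT_t=\{x\in\cT:\tau(x)\leq t\}.
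\]
By continuity of $F$, the function $\tau$ is uniform on $[0,1]$ under $\mu$, and it inherits property (a). It is also \textit{strictly increasing along ancestral lines}. Indeed, if $y\prec x$, choose $z$ with $y\prec z\prec x$ that is not a branch point. By (a) and (b) we have $h(y)<h<h(x)$ on a neighborhood of $z$, and this neighborhood has positive mass.

\begin{proposition}\label{prop:limit}
The sets $\cT_t$ are compact subtrees, which increase from $\{X_0\}$ to $\cT$ continuously for the Hausdorff distance $d_{\mathrm H}$. There is a c\`adl\`ag $\xi:[0,1]\to\cT$ such that $\overline{\xi[0,t]}=\cT_t$ for all $t$ and $\xi(\tau(x)-)=x$ for all $x\in\cT$.
\end{proposition}

\begin{proof}
The function $\tau$ is lower semicontinuous, vanishes at the root and increases strictly along ancestral lines. So $\cT_t$ is a compact subtree, and $\cT_0=\{X_0\}$. For $t<1$ we have $\bigcap_{s>t}\cT_s=\cT_t$. For $t>0$, the set $\bigcup_{s<t}\cT_s$ contains the root and all strict ancestors of points of $\cT_t$, so it is dense in $\cT_t$. By compactness, $t\mapsto\cT_t$ is continuous.

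Consider the quantile function $q(t)=\inf\{a:F(a)>t\}$ for $t<1$, with $q(1)=q(1-)$. It is nondecreasing and c\`adl\`ag, and it takes its values in the support of the law of $h$, hence in $\overline{h(\cT)}$. Also $F(q(t))=t$, and $q(t-)=\min\{a:F(a)\geq t\}$ for $t>0$. Set
\[
\xi=g\circ q,
\]
which is c\`adl\`ag because $g$ is continuous.

Given $s\in[0,1]$, choose points $x_p$ with $h(x_p)\to q(s)$. Then $x_p\to\xi(s)$, so lower semicontinuity gives $\tau(\xi(s))\leq F(q(s))=s$. Hence $\overline{\xi[0,t]}\subset\cT_t$, and in particular $\xi(0)=X_0$.

Conversely, let $x\neq X_0$ and $s=\tau(x)>0$. If $a<h(x)$, then by (b) some $y\prec x$ has $h(y)\geq a$, so $F(a)\leq\tau(y)<s$. Since $F(h(x))=s$, this shows that $q(s-)=h(x)$, that is, $\xi(s-)=x$. Hence $\cT_t\subset\overline{\xi[0,t]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V_{n,k}\subset V_n$ be the set of vertices that survive $n-k$ erasures of the labeled tree $V_n$. Since this tree is uniform, $((V_{n,k},d_n):0\leq k\leq n)$ is distributed as $(T_k:0\leq k\leq n)$. The discrete score on $V_n$ is the series $h$ truncated at $i=n+1$, and by \eqref{eq:lex} a strict inequality between truncated sums also holds between the full sums. So Proposition~\ref{prop:score} says that
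\begin{center}
\textit{$V_{n,k}$ consists of the $2k+2$ points of $V_n$ where $h$ is smallest.}
\end{center}

Let $\mu_n$ be the uniform probability measure on $V_n$. The empirical measures of the $X_i$ converge to $\mu$, and $d(b_i,X_i)\leq\delta_i\to0$, so $\mu_n\to\mu$ weakly. The function $\tau$ is continuous outside a countable, hence $\mu$-negligible, set. Its law under $\mu_n$ therefore converges to the uniform law. (The realization is fixed, so the dependence of $\tau$ on the $X_i$ is harmless.) The limiting distribution function being continuous, we get
\[
\sup_{t\in[0,1]}\big|\mu_n(\cT_t)-t\big|\xrightarrow[n\to\infty]{}0 .
\]

Fix $\varepsilon>0$ and write $t^-=\max(t-\varepsilon,0)$ and $t^+=\min(t+\varepsilon,1)$. We have $|\mu_n(V_{n,\lfloor nt\rfloor})-t|\leq1/n$. Moreover $V_{n,k}$ and $V_n\cap\cT_s$ are both initial segments of $V_n$ ordered by $h$, so the one with fewer points is contained in the other. Hence, for $n$ large enough and all $t\in[0,1]$,
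\[
V_n\cap\cT_{t^-}\ \subset\ V_{n,\lfloor nt\rfloor}\ \subset\ \cT_{t^+}.
\]
Each point of $\cT_{t^-}$ lies within $\delta_{n+1}$ of the last point of $V_n$ on its ancestral line, and that point belongs to $V_n\cap\cT_{t^-}$. Therefore $d_{\mathrm H}(V_{n,\lfloor nt\rfloor},\cT_t)\leq\delta_{n+1}+d_{\mathrm H}(\cT_{t^-},\cT_{t^+})$. Replacing $d$ by $n^{-1/2}d_n$ on $V_{n,\lfloor nt\rfloor}$ costs at most $\eta_n$ in Gromov--Hausdorff distance, so
\[
\sup_{t}\,d_{\mathrm{GH}}\Big(\big(V_{n,\lfloor nt\rfloor},n^{-1/2}d_n\big),\cT_t\Big)\ \leq\ \eta_n+\delta_{n+1}+\sup_t\, d_{\mathrm H}(\cT_{t^-},\cT_{t^+}).
\]
Let $n\to\infty$ and then $\varepsilon\to0$. By \eqref{eq:CH} and the uniform continuity of $t\mapsto\cT_t$, the left-hand side tends to $0$. Thus the convergence for $D$ holds almost surely in our coupling, and hence in distribution.

Finally, fix $t>0$ and let $k=\lfloor nt\rfloor$. Then $n^{-1/2}\cdot T_k=\sqrt{k/n}\cdot k^{-1/2}\cdot T_k$ converges in law to $\sqrt t\cdot\cT$, which is therefore the law of $\cT_t$. For $t=0$ both spaces are a single point. Proposition~\ref{prop:limit} gives the remaining assertions.
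\end{proof}

\begin{remark}
There is no freedom in the choice of the curve: any right-continuous $\xi'$ with closed ranges $\cT_t$ agrees with $\xi$ on $[0,1)$. Indeed, for $t<s$ we have $\cT_s\neq\cT_t$, so some $u\in(t,s]$ satisfies $\xi'(u)\in\cT_s\setminus\cT_t$. Then $\xi'(u)=\xi(r-)$ with $r=\tau(\xi'(u))\in(t,s]$, and it remains to let $s\downarrow t$.
\end{remark}

\end{document}
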